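\documentclass[journal]{IEEEtran}
\usepackage{mathtools, amsthm, amssymb}
\usepackage{cite}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\f}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\fqe}{\mathbb{F}_{q^e}}
\newcommand{\fqbar}{\overline{\mathbb{F}}_{q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\gr}{\mathcal{G}_q}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\disc}{\mathrm{disc}}

\begin{document}

\title{On the Cyclic Subspace Code Conjecture\\ Over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

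\begin{abstract}
\boldmath
A conjecture of Trautmann, Manganiello, Braun, and Rosenthal, as revised by Gluesing-Luerssen, Morrison, and Troha, asserts that for every prime power $q$ and every $k<n/2$ there is a cyclic code of $k$-dimensional subspaces of $\mathbb{F}_{q^n}$ with size $(q^n-1)/(q-1)$ and minimum distance $2k-2$. Equivalently, $\mathbb{F}_{q^n}$ should contain a Sidon space of dimension $k$. We disprove the conjecture: it fails at $(n,k)=(11,5)$ for every prime power $q>144$. The proof attaches a quadratic mapping $f$ to a hypothetical Sidon space and shows that $f$ is $q^{e}$-to-$1$ on $\mathbb{P}^4(\mathbb{F}_{q^e})$ whenever $5\nmid e$, while for $e=11$ its exceptional set is too large. More generally, for $q>144$ a $5$-dimensional Sidon space whose square has dimension at most $11$ exists in $\mathbb{F}_{q^n}$ if and only if $5\mid n$ and $n\ge 10$. We also show that $(11,5)$ is the only failure with $k\le 5$ for these $q$.
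\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ubspace} codes were proposed by K\"otter and Kschischang \cite{KK08} for error correction in random network coding. The cyclic ones, which are closed under multiplication by the nonzero elements of $\fqn$, have received particular attention; see for example \cite{EV11,TMBR13,GMT15,BEGR16,RRT18}. The best codes consisting of one full orbit come from Sidon spaces, that is, from subspaces on which multiplication is $2$-to-$1$ up to scalars and apart from squares. This paper answers in the negative the basic existence question for these codes, with a proof stated in terms of many-to-one mappings in the sense of Zheng et~al.\ \cite{ZDZYW26}.

\subsection{The progress of the conjecture}

Let $\gr(n,k)$ be the set of $k$-dimensional $\fq$-subspaces of $\fqn$, with the distance
\[
 d(U,V)=2k-2\dim(U\cap V).
\]
A nonempty subset of $\gr(n,k)$ is a \emph{cyclic subspace code} if it is a union of orbits $\{\alpha V:\alpha\in\fqn^*\}$. An orbit has at most $(q^n-1)/(q-1)$ elements, and for $k\ge2$ an orbit of this size has minimum distance at most $2k-2$.

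In 2013, Trautmann et~al.\ \cite{TMBR13} conjectured that these two values can be attained together. In 2015, Gluesing-Luerssen et~al.\ \cite{GMT15} found that the boundary case $n=2k$ can fail when $q=2$. Both papers report supporting computer searches over small fields. Since then the conjecture has been studied in the following form; see for example \cite{RRT18}.

\begin{conjecture}
For every prime power $q$ and all integers $n$, $k$ with $2\le k<n/2$, there is a cyclic subspace code in $\gr(n,k)$ of size $(q^n-1)/(q-1)$ and minimum distance $2k-2$.
\end{conjecture}

In 2017, Bachoc et~al.\ \cite{BSZ17} introduced Sidon spaces in their work on a linear analogue of Vosper's theorem. By studying spaces of quadratic forms, they proved that a Sidon space $V$ of dimension $k\ge3$ satisfies $\dim V^2\ge 2k$, where $V^2$ is the span of all products of two elements of $V$. In 2018, Roth et~al.\ \cite{RRT18} showed that the orbit of $V$ has the conjectured parameters exactly when $V$ is a Sidon space. The bound $n\ge 2k$ is thus necessary for $k\ge3$, and the conjecture says that there is essentially no other obstruction.

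\subsection{The constructions of Sidon spaces}

The known positive results are of the following kinds.

\begin{itemize}
\item Ben-Sasson et~al.\ \cite{BEGR16} used subspace polynomials to confirm the conjecture, for each $q$ and $k$, for infinitely many $n$. This method was developed further in \cite{OO17,CL18}.
\item Roth et~al.\ \cite{RRT18} constructed a Sidon space in $\gr(n,k)$ whenever $k\mid n$ and $n\ge3k$, and also when $n=2k$ and $q\ge3$. Their spaces satisfy $\dim V^2\le 2k$; see Lemma~\ref{lem:RRT}. In particular, the conjecture is true when $n$ is even and $q\ge3$.
\item For arbitrary $n\ge6$, the same paper proves that a Sidon space of dimension $\lfloor (n-2)/4\rfloor$ exists.
\item Many further families of Sidon spaces and of codes with several orbits appear in \cite{FW21,ZG22,CPSZ23} and the references therein.
\end{itemize}

These results leave a gap when $n$ is odd and $k$ is close to $n/2$, above all when $n$ is prime. To our knowledge, no counterexample with $k<n/2$ has been given.

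\subsection{The contribution of the paper}

Our main result is Corollary~\ref{cor:main}: for every prime power $q>144$, no cyclic subspace code in $\gr(11,5)$ has minimum distance $8$. Hence the conjecture is false, and it is false in every characteristic.

The definition of $m$-to-$1$ mappings is taken from \cite{ZDZYW26}, and two features of our presentation have counterparts there. The first is to decide whether a mapping is many-to-one by means of a commutative diagram and an associated object on a smaller set. The second is that an $m$-to-$1$ mapping on a set $A$ has exactly $\#A \bmod m$ exceptional elements, which is a restriction in its own right.

In Section~\ref{sec:def}, the Sidon property is converted into a condition on the quadratic relations of the space. Section~\ref{sec:criterion} attaches a mapping $f_W$ on $\pr^4$ to any $4$-dimensional space $W$ of quadratic forms in five variables. Its many-to-one behavior is governed by a single quintic form on $\pr^3$. Section~\ref{sec:quintic} determines the quintic forms with at most $q$ zeros. In Section~\ref{sec:five}, these results show that the mapping attached to a Sidon space stays many-to-one, with one exceptional element, over every extension of degree prime to $5$. Over $\fqn$, however, a basis of the space supplies a second exceptional element. Finally, Section~\ref{sec:exist} shows that the result is sharp and determines, for $q>144$, all $n\ge 2k$ for which a Sidon space of dimension $k\le5$ exists.

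The other tools have known origins. Counting common zeros of quadratic forms by rank and type is standard in the theory of rank-metric codes; see \cite{BSZ17,Sch20}. Forcing a determinant with few rational zeros to split into conjugate linear factors is the method used by Menichetti \cite{Men96} for division algebras. Carrying a mapping property to suitable field extensions is familiar from the theory of exceptional polynomials \cite[Ch.~7]{LN97}.

\subsection{Notation}

Throughout, $q$ is a prime power, $\fqbar$ is an algebraic closure of $\fq$, and $\#S$ is the size of a finite set $S$. We write $\pr^r(\fq)$ for the set of points of the $r$-dimensional projective space over $\fq$. A point, line, or plane is called \emph{rational} if it is defined over $\fq$. The \emph{Frobenius map} raises coordinates and coefficients to the $q$-th power. The spaces of linear and of quadratic forms in $\fq[X_1,\ldots,X_k]$ are denoted by $\mathcal{L}_k$ and $\mathcal{Q}_k$, respectively. Dimensions of subspaces of $\fqn$ are taken over $\fq$.

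\section{The definitions and the quadratic relations}\label{sec:def}

\begin{definition}[\!\!\cite{ZDZYW26}]\label{def:mto1}
Let $f$ be a mapping on a finite set $A$, and let $\#A=um+r$ with $u\ge1$ and $0\le r<m$. We say that $f$ is \emph{$m$-to-$1$ on $A$} if $u$ of its fibers have size exactly $m$. The $r$ elements outside these fibers form the \emph{exceptional set} $E_f(A)$.
\end{definition}

\begin{definition}[\!\!\cite{BSZ17}]
A subspace $V\in\gr(n,k)$ is a \emph{Sidon space} if, for all nonzero $a,b,c,d\in V$, the equality $ab=cd$ implies $\{a\fq,b\fq\}=\{c\fq,d\fq\}$.
\end{definition}

Every subspace of a Sidon space is again a Sidon space. The link with codes is the next lemma, whose short proof we recall.

\begin{lemma}[\!\!\cite{RRT18}]\label{lem:code}
A subspace $V\in\gr(n,k)$ is a Sidon space if and only if $\dim(V\cap\alpha V)\le1$ for all $\alpha\in\fqn\setminus\fq$.
\end{lemma}

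\begin{proof}
Let $\alpha\notin\fq$, and suppose that $a,c\in V\cap\alpha V$ are linearly independent. Then $d=a/\alpha$ and $b=c/\alpha$ lie in $V$, we have $ab=cd$, and $a\fq\notin\{c\fq,d\fq\}$. So $V$ is not a Sidon space.

Conversely, let $ab=cd$ violate the definition. Then $a\fq\notin\{c\fq,d\fq\}$. Hence $\alpha=a/d=c/b$ is not in $\fq$, and $a,c$ are independent elements of $V\cap\alpha V$.
\end{proof}

Fix a basis $v=(v_1,\ldots,v_k)$ of $V$, and let
\[
 I(V)=\{P\in\mathcal{Q}_k : P(v)=0\}
\]
be the space of \emph{quadratic relations} of $V$. Evaluation at $v$ maps $\mathcal{L}_k$ bijectively onto $V$ and maps $\mathcal{Q}_k$ onto $V^2$. Thus
\begin{equation}\label{eq:dimI}
 \dim I(V)=\frac{k(k+1)}{2}-\dim V^2,
\end{equation}
and the following diagram is commutative, where the horizontal arrows are multiplication and the vertical arrows are evaluation at $v$:
\[
\xymatrix{
 \mathcal{L}_k\times\mathcal{L}_k \ar[rr]\ar[d] & & \mathcal{Q}_k \ar[d]\\
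 V\times V \ar[rr] & & \fqn .}
\]
The fibers of the upper arrow are known by unique factorization, so the Sidon property depends only on the kernel of the right arrow. We call a quadratic form \emph{split} if it equals $\ell_1\ell_2-\ell_3\ell_4$ for some $\ell_1,\ldots,\ell_4\in\mathcal{L}_k$.

\begin{lemma}\label{lem:split}
A subspace $V\in\gr(n,k)$ is a Sidon space if and only if $I(V)$ contains no nonzero split form.
\end{lemma}

\begin{proof}
Let $V$ be a Sidon space, let $P=\ell_1\ell_2-\ell_3\ell_4\in I(V)$, and put $a_i=\ell_i(v)$. Then $a_1a_2=a_3a_4$. If this product is zero, then $\ell_1\ell_2=\ell_3\ell_4=0$ and so $P=0$. Otherwise, after interchanging $\ell_3$ and $\ell_4$ if necessary, we have $a_3=sa_1$ and $a_4=s^{-1}a_2$ for some $s\in\fq^*$. Then $\ell_3=s\ell_1$ and $\ell_4=s^{-1}\ell_2$, and again $P=0$.

Conversely, suppose that $I(V)$ has no nonzero split form. An equality $a_1a_2=a_3a_4$ between nonzero elements $a_i=\ell_i(v)$ gives $\ell_1\ell_2=\ell_3\ell_4$. Unique factorization then yields $\{a_1\fq,a_2\fq\}=\{a_3\fq,a_4\fq\}$.
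\end{proof}

\section{A criterion for quadratic mappings to be many-to-one}\label{sec:criterion}

\subsection{Quadratic forms in five variables}

The \emph{rank} of a quadratic form is the least number of variables in which it can be written after an invertible linear substitution. We use the classification of quadratic forms over $\fq$, which is valid in every characteristic \cite[Sec.~6.2]{LN97}. Up to such a substitution and a nonzero scalar factor, each nonzero $P\in\mathcal{Q}_5$ is one of the forms below, where $N$ is an irreducible binary quadratic form. The last column defines the \emph{type} $\varepsilon(P)$.
\[
\begin{array}{lcr}
\text{form} & \text{rank} & \varepsilon\\ \hline
X_1^2 & 1 & 0\\
X_1X_2 & 2 & 1\\
N(X_1,X_2) & 2 & -1\\
X_1X_2+X_3^2 & 3 & 0\\
X_1X_2+X_3X_4 & 4 & 1\\
X_1X_2+N(X_3,X_4) & 4 & -1\\
X_1X_2+X_3X_4+X_5^2 & 5 & 0
\end{array}
\]
If $P$ has rank $\rho$, then
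\begin{equation}\label{eq:zeros}
 \#\{x\in\fq^5:P(x)=0\}=q^4+\varepsilon(P)(q-1)q^{4-\rho/2}.
\end{equation}
The first five forms in the table are split. For the third one, note that
\[
 aX_1^2+bX_1X_2+cX_2^2=X_1(aX_1+bX_2)-(-cX_2)X_2.
\]

Let $\disc(P)$ be the half-discriminant of $P$; see \cite[Ch.~IV, \S3]{Knus91}. It is the homogeneous polynomial of degree $5$ over $\mathbb{Z}$, in the coefficients of $P$, that equals half the determinant of the Hessian matrix. A linear substitution multiplies it by the square of the determinant of the substitution. It vanishes on forms in which a variable is absent, and it equals $1$ on the last form of the table. Hence, over every finite field,
\begin{equation}\label{eq:disc}
 \disc(P)\ne0 \iff P\text{ has rank }5.
\end{equation}

\begin{lemma}\label{lem:count}
Let $W$ be a subspace of $\mathcal{Q}_5$ of dimension $d\ge1$, and let $Z(W)$ be the set of common zeros of its members in $\fq^5$. For $\rho\in\{2,4\}$, let $\sigma_\rho$ be the sum of $\varepsilon(P)$ over the members of rank $\rho$, taken up to scalar factors. Then
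\[
 \#Z(W)=q^{5-d}+(q-1)q^{3-d}(\sigma_4+q\sigma_2).
\]
\end{lemma}

\begin{proof}
We count the pairs $(P,x)$ with $P(x)=0$, where $x\in\fq^5$ and $P$ runs through the nonzero members of $W$ up to scalar factors. By \eqref{eq:zeros}, their number is
\[
 q^4\,\frac{q^d-1}{q-1}+(q-1)q^2(\sigma_4+q\sigma_2).
\]
On the other hand, the members vanishing at $x$ form all of $W$ if $x\in Z(W)$, and they form a hyperplane of $W$ otherwise. So the number of pairs is also
\[
 q^5\,\frac{q^{d-1}-1}{q-1}+q^{d-1}\,\#Z(W).
\]
The first terms of the two expressions differ by $q^4$. The lemma follows on dividing by $q^{d-1}$.
\end{proof}

\subsection{The criterion}

Let $W\subseteq\mathcal{Q}_5$ have the basis $P_1,\ldots,P_4$. We associate with it the quintic form
\[
 \Delta_W(T_1,\ldots,T_4)=\disc(T_1P_1+\cdots+T_4P_4)
\]
and the mapping $f_W\colon\pr^4(\fq)\to\pr^3(\fq)\cup\{0\}$ given by
\[
 f_W(x)=\begin{cases}
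 0 & \text{if all $P_i(x)=0$,}\\
 (P_1(x):\cdots:P_4(x)) & \text{otherwise.}
 \end{cases}
\]
The same formulas define $f_W$ on $\pr^4(\fqe)$ for every $e\ge1$. The forms $P_i$ remain independent over $\fqe$, and the polynomial $\Delta_W$ does not depend on $e$.

\begin{theorem}\label{thm:criterion}
Suppose that $\Delta_W$ has no zero in $\pr^3(\fqe)$. Then $f_W$ is $q^e$-to-$1$ on $\pr^4(\fqe)$, and its exceptional set is $f_W^{-1}(0)$, which consists of exactly one point.
\end{theorem}

\begin{proof}
Replacing $\fq$ by $\fqe$, we may assume that $e=1$. By \eqref{eq:disc}, all nonzero members of $W$ have rank $5$. Thus $\sigma_2=\sigma_4=0$ for $W$ and for all of its subspaces. Lemma~\ref{lem:count} with $d=4$ gives $\#Z(W)=q$, so $f_W^{-1}(0)$ is a single point.

For $y=(y_1:\cdots:y_4)\in\pr^3(\fq)$, let
\[
 W_y=\Big\{\sum_i t_iP_i : \sum_i t_iy_i=0\Big\}.
\]
The common zeros of $W_y$ in $\pr^4(\fq)$ form the set $f_W^{-1}(y)\cup f_W^{-1}(0)$. Lemma~\ref{lem:count} with $d=3$ gives $\#Z(W_y)=q^2$, so this set has $q+1$ points. Hence $\#f_W^{-1}(y)=q$ for every $y$. Since $\#\pr^4(\fq)=q\cdot\#\pr^3(\fq)+1$, the result follows from Definition~\ref{def:mto1}.
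\end{proof}

\begin{example}
Let $q$ be odd, identify $\fq^5$ with $\f_{q^5}$, and let $\tr$ be the trace from $\f_{q^5}$ to $\fq$. The forms $\tr(\lambda x^2)$ with $\lambda\ne0$ have rank $5$. Let $W$ consist of the forms with $\tr(\lambda)=0$. Then $f_W$ is $q$-to-$1$ on $\pr^4(\fq)$, and its exceptional element is the point spanned by $1$.
\end{example}

Theorem~\ref{thm:criterion} moves the problem from the mapping $f_W$ to the zeros of $\Delta_W$. We next show that a weak bound on these zeros over $\fq$ already determines them over most extensions.

\section{Quintic forms with few zeros}\label{sec:quintic}

We need the Weil bound for plane curves that may be singular.

\begin{lemma}[\!\!\cite{AP96}]\label{lem:AP}
An absolutely irreducible projective plane curve of degree $\delta$ over $\fq$ has at least $q+1-(\delta-1)(\delta-2)\sqrt q$ rational points.
\end{lemma}

For $q>144$ we have $q+1-12\sqrt q>1$. So in this range every such curve of degree at most $5$ has at least two rational points. This is the only reason for the constant $144$ in our results.

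\begin{theorem}\label{thm:quintic}
Let $q>144$, and let $\Delta\in\fq[T_1,\ldots,T_4]$ be a form of degree $5$ with at most $q$ zeros in $\pr^3(\fq)$.
\begin{enumerate}[\upshape(1)]
\item Over $\fqbar$, the surface $\Delta=0$ is a union of five planes, which the Frobenius map permutes cyclically.
\item There is a set $\Lambda\subseteq\pr^3(\fq)$ with $\#\Lambda\le1$ such that, whenever $5\nmid e$, the set of zeros of $\Delta$ in $\pr^3(\fqe)$ is $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first find a rational line on which $\Delta$ is irreducible. There are $q^3+q^2+q+1$ rational planes, and each rational point lies on $q^2+q+1$ of them. As $\Delta$ has at most $q$ rational zeros, some rational plane $\Pi$ contains none.

Consider the irreducible factors over $\fq$ of the nonzero ternary quintic $\Delta|_\Pi$. By Lemma~\ref{lem:AP}, none of them is absolutely irreducible. Hence each is a product over $\fqbar$ of at least two conjugate forms of equal degree. In particular, no factor is linear. No factor is quadratic either, since two conjugate lines of $\Pi$ meet in a rational point. The degrees of the factors add up to $5$, so $\Delta|_\Pi$ is irreducible over $\fq$. Since $5$ is prime, it is a product of five conjugate linear forms over $\f_{q^5}$.

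Let $L$ be any rational line in $\Pi$. It meets the five corresponding lines in conjugate points $p_0,\ldots,p_4$ over $\f_{q^5}$. These points are not rational, so they are distinct and the Frobenius map permutes them cyclically. They are the roots of $\Delta|_L$, and all five roots are simple.

Now let $\Phi$ be either $\Delta$ or the restriction of $\Delta$ to a rational plane containing $L$. An irreducible factor of $\Phi$ over $\fqbar$ of degree $\delta$ vanishes at exactly $\delta$ of the points $p_i$, and each $p_i$ is a zero of exactly one factor. The factors therefore define a partition of $\{p_0,\ldots,p_4\}$ that is invariant under a $5$-cycle. Such a partition has one block or five blocks. Consequently,
\begin{itemize}
\item[($*$)] $\Phi$ is absolutely irreducible, or it is a product of five linear forms that the Frobenius map permutes cyclically up to scalars.
\end{itemize}

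To prove (1), suppose that $\Delta$ is absolutely irreducible. As $p_0$ is a simple root of $\Delta|_L$, it is a smooth point of the surface $\Delta=0$. Every line on the surface through $p_0$ lies in the tangent plane at $p_0$. The restriction of $\Delta$ to this plane is a nonzero quintic, so there are at most five such lines, and none of them is $L$.

If the restriction of $\Delta$ to a plane containing $L$ is a product of linear forms, then this plane is spanned by $L$ and one of those lines. By ($*$), at least $q-4$ of the $q+1$ rational planes containing $L$ thus meet the surface in an absolutely irreducible quintic curve. Each of these curves has at least two rational points by Lemma~\ref{lem:AP}, and none of these points is on $L$. So $\Delta$ has at least $2(q-4)>q$ rational zeros, a contradiction. Now (1) follows from ($*$).

To prove (2), let $\Lambda$ be the intersection of the five planes. It is a linear subspace fixed by the Frobenius map, so it is defined over $\fq$. It contains no line, because a rational line has $q+1$ rational points. Hence $\Lambda$ is empty or is one rational point. If $5\nmid e$, then the $e$-th power of the Frobenius map still permutes the five planes cyclically. A point of $\pr^3(\fqe)$ on one of the planes therefore lies on all of them.
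\end{proof}

\section{Sidon spaces of dimension five}\label{sec:five}

Combining the previous three sections gives the many-to-one property that we need.

\begin{theorem}\label{thm:mto1}
Let $q>144$, let $V\in\gr(n,5)$ be a Sidon space, and let $W$ be a $4$-dimensional subspace of $I(V)$. Then, for every $e$ with $5\nmid e$, the mapping $f_W$ is $q^e$-to-$1$ on $\pr^4(\fqe)$. Its exceptional set is $f_W^{-1}(0)$, which consists of one point, and this point is rational.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split} and the table in Section~\ref{sec:criterion}, each nonzero member of $W$ has rank $5$, or has rank $4$ and type $-1$. Let $s$ be the number of zeros of $\Delta_W$ in $\pr^3(\fq)$. By \eqref{eq:disc}, we have $\sigma_2=0$ and $\sigma_4=-s$. So Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:key}
 \#Z(W)=q-\frac{(q-1)s}{q}.
\end{equation}
The left side is an integer, and it is at least $1$ because $0\in Z(W)$. Hence $q\mid s$ and $s\le q$.

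Thus Theorem~\ref{thm:quintic} applies to $\Delta_W$. Taking $e=1$ in its second part gives $s=\#\Lambda\le1$. Since $q\mid s$, the set $\Lambda$ is empty. So $\Delta_W$ has no zero in $\pr^3(\fqe)$ whenever $5\nmid e$, and Theorem~\ref{thm:criterion} applies to all these $e$.

Finally, the following diagram is commutative, where the vertical arrows are the inclusions:
\[
\xymatrix{
 \pr^4(\fq) \ar[rr]^-{f_W}\ar[d] & & \pr^3(\fq)\cup\{0\} \ar[d]\\
 \pr^4(\fqe) \ar[rr]^-{f_W} & & \pr^3(\fqe)\cup\{0\}.}
\]
The fiber over $0$ has exactly one point in each row. So the two points coincide, and the exceptional element is rational.
\end{proof}

\begin{theorem}\label{thm:main}
Let $q>144$ and $5\nmid n$. Then every Sidon space $V\in\gr(n,5)$ satisfies $\dim V^2\ge12$.
\end{theorem}

\begin{proof}
Suppose that $\dim V^2\le11$. By \eqref{eq:dimI}, the space $I(V)$ has a subspace $W$ of dimension $4$. Every member of $W$ vanishes at the basis $(v_1,\ldots,v_5)$ of $V$. So $f_W$ maps the point
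\[
 p=(v_1:\cdots:v_5)\in\pr^4(\fqn)
\]
to $0$. By Theorem~\ref{thm:mto1} with $e=n$, the point $p$ is rational. Hence $v_2/v_1\in\fq$, which contradicts the linear independence of $v_1$ and $v_2$.
\end{proof}

We now take $n=11$.

\begin{corollary}\label{cor:main}
Let $q>144$ be a prime power. Then $\f_{q^{11}}$ contains no Sidon space of dimension $5$, and every cyclic subspace code in $\gr(11,5)$ has minimum distance at most $6$. In particular, the conjecture in Section~I is false.
\end{corollary}

\begin{proof}
Every subspace $V$ of $\f_{q^{11}}$ satisfies $\dim V^2\le11$, so the first assertion follows from Theorem~\ref{thm:main}.

Let $V$ be a codeword of a cyclic subspace code in $\gr(11,5)$. By Lemma~\ref{lem:code}, there is an $\alpha\in\f_{q^{11}}\setminus\fq$ with $\dim(V\cap\alpha V)\ge2$. We have $\alpha V\ne V$, since otherwise $V$ would be a vector space over $\fq(\alpha)=\f_{q^{11}}$. Thus $V$ and $\alpha V$ are distinct codewords at distance at most $6$. The conjecture requires minimum distance $8$, because $5<11/2$.
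\end{proof}

\begin{remark}
The space in Corollary~\ref{cor:main} is not excluded by the bound $\dim V^2\ge2k=10$ of \cite{BSZ17}. Nor can it be excluded by an argument that uses only the ranks and types of the members of $I(V)$. Indeed, Lemma~\ref{lem:RRT} below gives a Sidon space in $\gr(10,5)$, and its relations form a space of dimension at least $5$ with no nonzero split form. The obstruction is that the relations must also have a common zero of degree $11$ over $\fq$.
\end{remark}

\section{Existence of Sidon spaces}\label{sec:exist}

In this section we show that neither the condition $5\nmid n$ nor the value $n=11$ is an artifact of the proof.

\subsection{Sidon spaces with a small square}

The following construction is due to Roth et~al. We include the proof in order to record the bound on $V^2$.

\begin{lemma}[\!\!\cite{RRT18}]\label{lem:RRT}
Let $q\ge3$ and $n=kt$ with $t\ge2$, and let $\gamma$ be a primitive element of $\fqn$. Then
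\[
 V=\{u+\gamma u^q : u\in\f_{q^k}\}
\]
is a Sidon space in $\gr(n,k)$ with $\dim V^2\le2k$.
\end{lemma}

\begin{proof}
Since $\gamma\notin\f_{q^k}$, we have $\dim V=k$. Define an $\fq$-linear mapping on $\f_{q^k}\times\f_{q^k}$ by $M(w,z)=w+\gamma z+\gamma^2w^q$. Then
\[
 (u+\gamma u^q)(u'+\gamma u'^q)=M(uu',\,uu'^q+u^qu'),
\]
and so $\dim V^2\le2k$.

If $t\ge3$, then $1,\gamma,\gamma^2$ are independent over $\f_{q^k}$, and $M$ is injective. If $t=2$, then $\gamma^2=b\gamma-c$, where $b\in\f_{q^k}$ and $c=\gamma^{q^k+1}$ is a primitive element of $\f_{q^k}$. In this case $M(w,z)=0$ implies $w=cw^q$. As $q\ge3$, the element $c$ is not a $(q-1)$-th power in $\f_{q^k}$. Hence $w=0$, and then $z=0$. So $M$ is injective in both cases.

It follows that, for nonzero $u$ and $u'$, the product above determines the sum and the product of $u^{q-1}$ and $u'^{q-1}$. Therefore it determines $\{u\fq,u'\fq\}$.
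\end{proof}

Combining Lemma~\ref{lem:RRT} with Theorem~\ref{thm:main} gives the next result.

\begin{corollary}\label{cor:span}
Let $q>144$. There is a Sidon space $V\in\gr(n,5)$ with $\dim V^2\le11$ if and only if $5\mid n$ and $n\ge10$.
\end{corollary}

\begin{proof}
The only case not yet covered is $n=5$. Then $V=\f_{q^5}$, which is not a Sidon space by Lemma~\ref{lem:code}.
\end{proof}

\subsection{Arbitrary extension degrees}

Lemma~\ref{lem:split} also gives an existence result by counting.

\begin{theorem}\label{thm:exist}
Let $q\ge8$, $k\ge3$, and $n\ge\max\{4k-7,\,3k-3\}$. Then $\gr(n,k)$ contains a Sidon space.
\end{theorem}

\begin{proof}
Put $R=q^n$, and choose $v=(v_1,\ldots,v_k)\in\fqn^k$ uniformly at random. We bound the probability that some nonzero split form in $\mathcal{Q}_k$ vanishes at $v$. Forms are counted up to scalar factors.

First consider the forms $\ell_1\ell_2-\ell_3\ell_4$ in which the $\ell_i$ are independent. The isometry group of $X_1X_2-X_3X_4$ over $\fq$ has order $2q^2(q^2-1)^2$ \cite[Ch.~11]{Taylor92}, so each such form arises from at least this many quadruples. Hence there are at most
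\[
 \frac{q^{4k}}{2q^2(q^2-1)^2(q-1)}<0.59\,q^{4k-7}
\]
of them. Each vanishes at $v$ with probability
\[
 \frac{R^3+R^2-R}{R^4}<\frac{1.01}{R}.
\]
As $n\ge4k-7$, these forms contribute less than $0.6$.

Every other split form is a quadratic form in the elements of some $3$-dimensional subspace of $\mathcal{L}_k$. The number of these subspaces is at most
\[
 \frac{q^{3k-9}}{(1-q^{-1})(1-q^{-2})(1-q^{-3})}<1.2\,q^{3k-9}.
\]
Each subspace accounts for $(q^6-1)/(q-1)<q^6/7$ forms, and a nonzero quadratic form vanishes at $v$ with probability at most $2/R$. As $n\ge3k-3$, these forms contribute less than $2.4/7<0.35$.

The total is less than $1$, so some $v$ is a zero of no nonzero split form. In particular, $\ell(v)^2\ne0$ for all nonzero $\ell\in\mathcal{L}_k$, and so $v_1,\ldots,v_k$ are independent over $\fq$. By Lemma~\ref{lem:split}, they span a Sidon space.
\end{proof}

For $q\ge8$ and $k\ge4$, Theorem~\ref{thm:exist} weakens the condition $n\ge4k+2$ in the existence result of \cite{RRT18} to $n\ge4k-7$. This is enough to decide all remaining cases of small dimension.

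\begin{corollary}\label{cor:class}
Let $q>144$, $2\le k\le5$, and $n\ge2k$. There is a cyclic subspace code in $\gr(n,k)$ of size $(q^n-1)/(q-1)$ and minimum distance $2k-2$ if and only if $(n,k)\ne(11,5)$.
\end{corollary}

\begin{proof}
The pair $(11,5)$ is excluded by Corollary~\ref{cor:main}. For the other pairs it suffices to find a Sidon space $V$. Indeed, by Lemma~\ref{lem:code} its orbit has size $(q^n-1)/(q-1)$ and minimum distance at least $2k-2$. Equality holds because $V\cap(a/b)V\ne0$ for independent $a,b\in V$.

For $k=2$, let $V$ be spanned by $1$ and a primitive element of $\fqn$. Then $I(V)=0$, and Lemma~\ref{lem:split} applies. Theorem~\ref{thm:exist} covers $k=3$ with $n\ge6$, $k=4$ with $n\ge9$, and $k=5$ with $n\ge13$. Lemma~\ref{lem:RRT} covers $(n,k)=(8,4)$ and $(10,5)$. For $(12,5)$, take a hyperplane of the Sidon space in $\gr(12,6)$ given by the same lemma.
\end{proof}

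\section*{Conclusions}

We disproved the conjecture on cyclic subspace codes of \cite{TMBR13,GMT15} by showing that $\f_{q^{11}}$ has no Sidon space of dimension $5$ when $q>144$. The quadratic relations of such a space would define a mapping that is many-to-one over $\f_{q^{11}}$ with a single, rational, exceptional element, and a basis of the space contradicts this. For the same $q$, we determined all extension degrees that admit a $5$-dimensional Sidon space with square of dimension at most $11$, and we decided the conjecture for all $k\le5$.

Our argument does not decide the pair $(11,5)$ for $q\le144$, and it gives no counterexample with $k\ge6$. For $q>144$ and $n=11$, the largest dimension of a Sidon space is $4=\lfloor(n+7)/4\rfloor$. It remains open whether the lower bound $\lfloor(n+7)/4\rfloor$ of Theorem~\ref{thm:exist} is exact for every prime $n\ge13$ once $q$ is large.

\end{document}
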